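\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm,algpseudocode}
\usepackage{thm-restate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}
\newcommand{\MMS}{\textsf{MMS}}

\title{A Short Proof of the $10/13$ Maximin Share Guarantee\\ for Additive Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Heidari, Kaviani, Seddighin, and Shahrezaei proved that indivisible goods can always be divided among agents with additive valuations so that everyone receives $\frac{10}{13}$ of her maximin share ($\MMS$). Their proof is long, as is the proof of the later bound of $\frac79$ by Huang and Zhou. We give a short, self-contained proof of the $\frac{10}{13}$ guarantee. Our algorithm applies five reduction rules and then makes one pass of Bag-filling, breaking all ties arbitrarily. The analysis is a weight argument, and the weights come from a single family of subadditive staircase functions.
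\end{abstract}

\section{Introduction}

Fair allocation asks how $m$ goods should be divided among $n$ agents who value them differently. When the goods are indivisible, one cannot promise every agent a $1/n$ fraction of her total value. The \emph{maximin share} of Budish~\cite{Bud11} is the usual substitute. It is the most that an agent can secure by splitting the goods into $n$ bundles and taking the worst one. Even for additive valuations, it may be impossible to give all agents their maximin shares at once~\cite{KPW18}. The question is therefore which fraction can always be given.

The fraction $\frac23$ of Kurokawa, Procaccia, and Wang~\cite{KPW18} was raised to $\frac34$ by Ghodsi et al.~\cite{GHSSY18}, and simple proofs of $\frac34$ are now known~\cite{GT21,AGST23}. Passing $\frac34$ by a constant has taken much more work. Akrami and Garg~\cite{AG24} reached $\frac34+\frac3{3836}$. Heidari et al.~\cite{HKSS26} reached $\frac{10}{13}$. They use seven reduction rules, a matching step that reassigns the reduced bundles, two Bag-filling procedures with priorities, and separate arguments for eight classes of agents. Huang and Zhou~\cite{HZ25} then reached $\frac79$. Their algorithm is short, but its analysis rebuilds an auxiliary ``witness'' allocation after every round, through three stages and with three classes of items.

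In this paper, we prove the theorem of Heidari et al.\ with a simpler algorithm and an analysis of about three pages (Sections~\ref{sec:red}--\ref{sec:together}). We also recover their polynomial-time $(\frac{10}{13}-\varepsilon)$ guarantee. The proof relies on no external result. We do not obtain the ratio $\frac79$, which remains the best one known for all $n$.

\subsection{Further Related Work}

On the negative side, Feige, Sapir, and Tauber~\cite{FST21} showed that no ratio above $\frac{39}{40}$ is possible, and Ezra and Garbuz~\cite{EG26} lowered this bound to $\frac{20}{21}$. For \emph{many agents}, Feige and Grinberg~\cite{FG26} and Lin et al.~\cite{LLTWZ26} recently showed that every ratio below $1$ is attainable once $n$ is large enough. These results do not cover all $n$.

\emph{Weight functions} are a classical tool in bin packing~\cite{JDUGG74}. Qin~\cite{Qin26} uses one to derive $\MMS$ guarantees from other fairness notions. Our staircases are the mixed-integer rounding functions of integer programming~\cite{NW90}, which are close relatives of dual-feasible functions~\cite{CAV10}.

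\section{Basic Notations}\label{sec:prelim}

An instance has a set $N$ of $n$ agents and a set $M$ of $m$ goods. Agent $i$ has a non-negative additive valuation $v_i$, and her maximin share is
\[
\Psi_i=\max_{(P_1,\dots,P_n)}\ \min_{j} v_i(P_j),
\]
where the maximum is over partitions of $M$ into $n$ possibly empty bundles. An allocation is $\alpha$-$\MMS$ if every agent $i$ values her bundle at least $\alpha\Psi_i$. Goods left over at the end can be given to anyone.

We may assume that the instance is \textbf{ordered}: the goods are listed in one fixed order along which every $v_i$ is non-increasing~\cite{BL16,BK20}. To see this, replace the goods by ranks $1,\dots,m$, and let each agent value rank $j$ as she values her $j$-th best good. The maximin shares do not change. Given an allocation of the ranks, go through $j=1,\dots,m$ and let the owner of rank $j$ take her best available good. At most $j-1$ goods are gone, so she gets at least her value for rank $j$. By appending worthless goods, we may also assume $m\ge 4n$.

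Our algorithm receives a \textbf{target} $\tau_i\ge0$ for each agent. Agent $i$ \textbf{accepts} a bundle $S$ if $v_i(S)\ge\frac{10}{13}\tau_i$. She is \textbf{served} when she is given a bundle that she accepts, and she then leaves with it. At any moment, $k$ denotes the number of remaining agents, and $g_1,g_2,\dots$ denote the remaining goods in order.

\section{Highlights of Techniques}

\subsection{Algorithmic Overview}

Like most algorithms for this problem, ours has a reduction phase and a Bag-filling phase. The first hands out bundles of at most four goods for as long as certain rules apply. The second starts from $k$ bags of two goods each, and tops up one bag at a time until somebody accepts it.

\begin{restatable}{theorem}{maintheorem}\label{thm:main}
For any targets, Algorithm~\ref{alg:main} serves every agent $i$ with $\tau_i\le\Psi_i$. In particular, every instance with additive valuations has a $(\frac{10}{13})$-$\MMS$ allocation.
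\end{restatable}

\subsection{Techniques}

Suppose that an agent is never served, and scale her values so that her target is $13$ and she accepts at $10$. If no bundle were worth more than $13$ to her, a comparison of total values would give a contradiction. Two kinds of bundles can spoil this argument: a pair from the reduction phase, and a bag whose last good is worth more than $3$. We deal with them by replacing values with weights, chosen after the run is over.

\begin{itemize}
\item \textbf{Reductions.} We use four standard rules~\cite{GT21,AGST23,AG24} and one rule that pairs the best good with the worst good that still makes an acceptable bundle. If such a pair is worth more than $13$, there is a wide gap in the agent's values. This idea is due to Heidari et al.~\cite{HKSS26}. The form of the rule used here is that of Huang and Zhou~\cite{HZ25}.

\item \textbf{Staircase calibration.} Lowering an agent's values for the sake of the analysis is the \emph{calibration} of~\cite{HKSS26}, where each of four kinds of functions needs its own lemma to bound the loss in the maximin share. We use one family of staircases. They are subadditive, which gives that bound at once.

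\item \textbf{Order of filling.} Our initial bags $\{g_j,g_{k+j}\}$ also appear in~\cite{HKSS26}. We fill them from the poorest to the richest, always adding the best unused good. If one added good takes a bag above $13$, then every later bag starts within $\frac13$ of being acceptable, and a rough count of goods finishes the proof. Otherwise, an averaging argument does. This dichotomy is the main new step, and it is why we need no priorities, matchings, or witness allocations.
\end{itemize}

\subsection{Organization of the Paper}

Sections~\ref{sec:red} and~\ref{sec:cal} present the reductions and the staircases. Section~\ref{sec:alg} gives the algorithm and splits the analysis into two cases, which are treated in Sections~\ref{sec:green} and~\ref{sec:redagents}. Section~\ref{sec:together} completes the proof and discusses running time.

\section{Reductions}\label{sec:red}

A reduction gives a bundle to any one remaining agent who accepts it.
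\begin{itemize}
\item A \textbf{standard reduction} applies if some remaining agent accepts one of the bundles
\[
R^r=\{g_{rk-r+1},\dots,g_{rk+1}\},\qquad r\in\{0,1,2,3\}.
\]
It allocates such a bundle.
\item The \textbf{pair reduction} applies if no standard reduction applies and some remaining agent accepts $\{g_1,g_{k+1}\}$. It allocates $\{g_1,g_\ell\}$, where $\ell\ge k+1$ is the largest index for which some remaining agent accepts this bundle.
\end{itemize}
Each reduction removes one agent and at most four goods. Hence at least $4k$ goods remain, and all of these indices exist.

\begin{observation}\label{obs:top}
Each reduction removes at most one of $g_1,\dots,g_k$. Thus the first $k-1$ goods after a reduction were among the first $k$ goods before it.
\end{observation}

\begin{definition}
A \textbf{weight} is a non-negative additive function $w$ on the goods that is non-increasing along their order. We call $(w,L)$ \textbf{feasible} at a given moment if the remaining goods can be partitioned into $k$ bundles, each of weight at least $L$.
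\end{definition}

The next lemma is the usual argument for the validity of reductions, stated for weights.

\begin{lemma}\label{lem:reduce}
Let $(w,L)$ be feasible and $k\ge2$. Then $(w,L)$ stays feasible after a standard reduction, and after a pair reduction whose pair has weight at most $L$.
\end{lemma}

\begin{proof}
Fix a partition that shows feasibility. For $R^r$, some bundle $P$ contains at least $r+1$ of the goods $g_1,\dots,g_{rk+1}$. Since $R^r$ consists of the last $r+1$ of these goods, we can swap each good of $R^r\setminus P$ with a distinct earlier good of $P\setminus R^r$. No other bundle loses weight, and now $R^r\subseteq P$. Delete $R^r$ and move the rest of $P$ into another bundle.

For a pair, merge two bundles whose union contains it, and delete the pair. The merged bundle keeps weight at least $2L-L=L$.
\end{proof}

\section{Calibration}\label{sec:cal}

\begin{definition}
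For $0<f\le\sigma$, let $E=\bigcup_{j\ge0}[j\sigma,\,j\sigma+f]$, where $j$ ranges over integers. The \textbf{staircase} $\varphi_{\sigma,f}(x)$ is the length of $E\cap[0,x]$. Equivalently,
\[
\varphi_{\sigma,f}(j\sigma+y)=jf+\min(y,f)\qquad\text{for integers }j\ge0\text{ and }0\le y\le\sigma .
\]
For a valuation $v$, we write $\varphi_{\sigma,f}\star v$ for the weight that assigns $\varphi_{\sigma,f}(v(g))$ to each good $g$.
\end{definition}

\begin{lemma}\label{lem:stair}
Let $\varphi=\varphi_{\sigma,f}$ and $x,y\ge0$.
\begin{enumerate}
\item[(a)] Both $\varphi(x)$ and $x-\varphi(x)$ are non-decreasing, and $\min(x,f)\le\varphi(x)\le x$.
\item[(b)] $\varphi(x+y)\le\varphi(x)+\varphi(y)$. Hence $v(P)\ge13$ implies $(\varphi\star v)(P)\ge\varphi(13)$.
\item[(c)] If $x+y\le T$, where $T=j\sigma+f$ for an integer $j\ge0$, then $\varphi(x)+\varphi(y)\le\varphi(T)$.
\end{enumerate}
\end{lemma}

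\begin{proof}
Part (a) follows from the definition. For (b), write $y=j\sigma+y'$ with $0\le y'<\sigma$. Every interval of length $\sigma$ in $[0,\infty)$ meets $E$ in length exactly $f$. So $[x,x+y]$ meets $E$ in length at most $jf+\min(y',f)=\varphi(y)$. For (c), the reflection $z\mapsto T-z$ preserves $E\cap[0,T]$. Therefore $\varphi(y)$ is the length of $E\cap[T-y,T]$, and $[T-y,T]$ shares at most one point with $[0,x]$.
\end{proof}

\section{\boldmath A $(\frac{10}{13})$-$\MMS$ Allocation Algorithm}\label{sec:alg}

\begin{algorithm}[ht]
\caption{$(\frac{10}{13})$-$\MMS$ Allocation}\label{alg:main}
\textbf{Input:} An ordered instance with $m\ge4n$, and targets $\tau_1,\dots,\tau_n$
\begin{algorithmic}[1]
\While{some agent remains and a reduction applies}
  \State Apply it
\EndWhile
\State Freeze $k$ and the names $g_1,g_2,\dots$; call $g_{2k+1},g_{2k+2},\dots$ the \textbf{fillers}
\For{$j=k,k-1,\dots,1$}
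  \State $B_j\gets\{g_j,g_{k+j}\}$
  \While{no remaining agent accepts $B_j$ and some filler is unused}
    \State Add the first unused filler to $B_j$
  \EndWhile
  \State If some remaining agent accepts $B_j$, give $B_j$ to one such agent
\EndFor
\end{algorithmic}
\end{algorithm}

From here until the end of Section~\ref{sec:redagents}, we suppose that some agent $i$ with $\tau_i\le\Psi_i$ is never served. She rejects $R^0$ when the reductions stop, so $\tau_i>0$. We scale her valuation and her target so that $\tau_i=13$, and write $v=v_i$. The words ``value'' and ``worth'' always refer to $v$. Thus she accepts exactly the bundles worth at least $10$, and $(v,13)$ is feasible at the start. Every reduction serves someone else, so the condition $k\ge2$ of Lemma~\ref{lem:reduce} holds whenever a reduction is applied.

From now on, $k$ and $g_1,g_2,\dots$ have their frozen meanings, and $B_1,\dots,B_k$ are the final bags. Since agent $i$ rejects $\{g_1,g_{k+1}\}$, $R^2$, and $R^3$,
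\begin{equation}\label{eq:bounds}
v(g_1)+v(g_{k+1})<10,\qquad v(g_{2k+1})<\tfrac{10}{3},\qquad v(g_{3k+1})<\tfrac52 .
\end{equation}

\begin{observation}\label{obs:bags}
Every bag is worth less than $10$ once its last filler, if it has one, is removed. Some bag is unallocated; such a bag is worth less than $10$ and leaves no filler unused. If $(w,L)$ is feasible after the reductions, then
\begin{equation}\label{eq:total}
\sum_{j=1}^k w(B_j)\ge kL .
\end{equation}
\end{observation}

\begin{proof}
The first claim holds because agent $i$ is present throughout, and by~\eqref{eq:bounds} for a bag with no filler. At most $k-1$ agents receive a bag, and a bag stays unallocated only if nobody accepts it and the fillers have run out. So the bags partition the goods left by the reductions, which gives~\eqref{eq:total}.
\end{proof}

In every case below we find a weight that contradicts~\eqref{eq:total}. By a \textbf{pair} we now mean a bundle allocated by the pair reduction.

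\begin{lemma}\label{lem:pair}
Let $a\ge b$ be the values of the two goods of a pair. Then $a<10$, $b<5$, and $b\le v(g_k)$. Moreover, every filler worth less than $b$ is worth less than $10-a$.
\end{lemma}

\begin{proof}
When the pair was allocated, agent $i$ rejected $R^0$ and $R^1$. This gives $a<10$ and $b<5$. By Observation~\ref{obs:top}, the good $g_k$ comes before the second good of the pair, so $b\le v(g_k)$. A filler worth less than $b$ was available at that time and comes after the second good. By the maximality of $\ell$, agent $i$ rejected the bundle consisting of this filler and the first good.
\end{proof}

A pair is \textbf{heavy} if $a+b>13$. Note that then $b>13-a>3$. By Lemma~\ref{lem:reduce}, $(v,13)$ stays feasible until the first heavy pair is allocated. Borrowing the colors of~\cite{HKSS26}, we call agent $i$ \textbf{green} if $v(g_{2k+1})>3$ and \textbf{red} otherwise.

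\section{Green Agents}\label{sec:green}

In this section, agent $i$ is green.

\begin{observation}\label{obs:gap}
Suppose that there is a heavy pair, with values $a\ge b$. Then $b<\frac{10}3$, and every filler worth at most $3$ is worth less than $\frac13$.
\end{observation}

\begin{proof}
By Lemma~\ref{lem:pair}, a filler worth less than $b$ is worth less than $10-a<b-3<2$. Since $v(g_{2k+1})>3$, this forces $b\le v(g_{2k+1})<\frac{10}3$. A filler worth at most $3$ is worth less than $b$, and hence less than $b-3<\frac13$.
\end{proof}

\begin{lemma}\label{lem:greenfeasible}
After the reductions, each of the following is feasible:
\[
(\varphi_{10/3,\,3}\star v,\ 12),\qquad(\varphi_{4,1}\star v,\ 4),\qquad(\varphi_{6,1}\star v,\ 3).
\]
\end{lemma}

\begin{proof}
Let $\varphi$ be one of these staircases and $L$ the corresponding number. In each case $13$ has the form $j\sigma+f$, and $L=\varphi(13)$. Feasibility holds at the start by Lemma~\ref{lem:stair}(b). By Lemma~\ref{lem:reduce}, it suffices to check that every pair has weight at most $L$. For a pair that is not heavy, this is Lemma~\ref{lem:stair}(c). A heavy pair has weight at most $\varphi(10)+\varphi(\frac{10}3)$ by Observation~\ref{obs:gap}, and this equals $9+3$, $3+1$, and $2+1$, respectively.
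\end{proof}

Call a bag $B_j$ \textbf{critical} if it has exactly one filler, this filler is worth more than $3$, and $v(g_j)+v(g_{k+j})>\frac{29}3$. The next two lemmas together show that agent $i$ cannot be green.

\begin{lemma}\label{lem:some}
If agent $i$ is green, then some bag is critical.
\end{lemma}

\begin{proof}
Suppose that no bag is critical. We choose one of two settings:
\begin{enumerate}
\item[(I)] If no pair is heavy, let $w=v$, $L=13$, and $\delta=\frac12$.
\item[(II)] If some pair is heavy, let $w=\varphi_{10/3,\,3}\star v$, $L=12$, and $\delta=1$.
\end{enumerate}
Then $(w,L)$ is feasible after the reductions, by Lemma~\ref{lem:reduce} or Lemma~\ref{lem:greenfeasible}. Let $X=\{g_{2k+1},\dots,g_{3k}\}$ and $c_j=|B_j\cap X|$, so that $\sum_jc_j=k$. By~\eqref{eq:bounds}, fillers outside $X$ are worth less than $\frac52$. We claim that every bag satisfies
\begin{equation}\label{eq:average}
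w(B_j)\le L+\delta(c_j-1).
\end{equation}
Recall that without its last filler, $B_j$ has value, and hence weight, less than $10$.

First suppose that $B_j$ has no filler, or that its last filler is worth at most $3$. In (I), $w(B_j)<13$, and $w(B_j)<10+\frac52=L-\delta$ if $c_j=0$. In (II), Observation~\ref{obs:gap} gives $w(B_j)<10+\frac13<L-\delta$.

Now suppose that the last filler is worth more than $3$. Then all fillers of $B_j$ lie in $X$. Each has weight less than $\frac{10}3$ in (I), and weight $3$ in (II).
\begin{itemize}
\item If $c_j\ge2$, then $w(B_j)<10+\frac{10}3<L+\delta$ in (I), and $w(B_j)<10+3=L+\delta$ in (II).
\item If $c_j=1$, then $v(g_j)+v(g_{k+j})\le\frac{29}3$, because $B_j$ is not critical. In (I), $w(B_j)<\frac{29}3+\frac{10}3=L$. In (II), Lemma~\ref{lem:stair}(c) with $T=\frac{29}3=2\cdot\frac{10}3+3$ gives $w(B_j)\le9+3=L$.
\end{itemize}
This proves~\eqref{eq:average}. The inequality is strict for an unallocated bag, whose weight is less than $10$. Summing over $j$ gives $\sum_jw(B_j)<kL$, which contradicts~\eqref{eq:total}.
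\end{proof}

\begin{lemma}\label{lem:none}
If agent $i$ is green, then no bag is critical.
\end{lemma}

\begin{proof}
Suppose that $B_t$ is critical. We again choose one of two settings, both feasible after the reductions by Lemma~\ref{lem:greenfeasible}:
\begin{enumerate}
\item[(A)] If $v(g_{k+1})\ge4$, let $w=\varphi_{6,1}\star v$ and $L=3$. By~\eqref{eq:bounds}, $v(g_1)<6$, so $w(g_1)\le1$.
\item[(B)] If $v(g_{k+1})<4$, let $w=\varphi_{4,1}\star v$ and $L=4$. Since $v(g_{k+1})>3$, we have $v(g_1)<7$, so $w(g_1)\le2$.
\end{enumerate}
In both settings, $g_{k+1}$ and all later goods have weight at most $1$. Hence the two initial goods of any bag weigh at most $L-1$ together, and a bag with at most one filler has weight at most $L$. Consider a bag $B_j$ with at least two fillers.
\begin{itemize}
\item \textbf{\boldmath Case $j>t$.} This bag was filled before $B_t$, so all its goods are worth more than $3$. Without its last filler it is worth less than $10$. It therefore has exactly four goods, and $v(g_j)<10-3-3=4$. So $v(g_{k+1})<4$, and we are in setting (B). Each of the four goods has weight at most $1$, and $w(B_j)\le L$.
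\item \textbf{\boldmath Case $j<t$.} The two initial goods are worth at least as much as those of $B_t$, that is, more than $\frac{29}3$. So the fillers other than the last are worth less than $\frac13$ in total. The last is worth no more than the first. Hence $w(B_j)<L-1+\frac23<L$.
\end{itemize}
Thus every bag has weight at most $L$. An unallocated bag $B_j$ leaves no filler for later bags, so $j\le t$. Its initial goods are worth more than $\frac{29}3$ and the whole bag is worth less than $10$, so $w(B_j)<L-1+\frac13<L$. This contradicts~\eqref{eq:total}.
\end{proof}

\section{Red Agents}\label{sec:redagents}

\begin{lemma}\label{lem:redagent}
Agent $i$ is not red.
\end{lemma}

\begin{proof}
Suppose that she is red, so that every filler is worth at most $3$. Then every bag is worth less than $13$. If no pair is heavy, this contradicts~\eqref{eq:total} for $(v,13)$. Otherwise, let $a\ge b$ be the values of the \emph{first} heavy pair, and set
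\[
f=13-a,\qquad\sigma=\min(5,v(g_k)).
\]
By Lemma~\ref{lem:pair}, the second good of every pair is worth at most $\sigma$. In particular, $3<f<b\le\sigma\le5$. Define
\[
\varphi=\varphi_{\sigma,f},\qquad L=\varphi(13)=2f+\varphi(13-2\sigma),\qquad w(g)=\min\bigl(\varphi(v(g)),\,L-f\bigr).
\]
Since $L-f\ge f$, every good satisfies $\min(v(g),f)\le w(g)\le v(g)$.

\paragraph{Reductions.}
Just before the first heavy pair is allocated, $(v,13)$ is feasible and no remaining good is worth more than $a$. Let $P$ be a bundle of these goods with $v(P)\ge13$. If no good of $P$ has weight $L-f$, then $w(P)=(\varphi\star v)(P)\ge L$ by Lemma~\ref{lem:stair}(b). If some good has weight $L-f$, then the other goods of $P$ are worth at least $13-a=f$ in total. They therefore weigh at least $f$, and again $w(P)\ge L$. So $(w,L)$ is feasible at this moment. Every pair has weight at most $(L-f)+\varphi(\sigma)=L$. By Lemma~\ref{lem:reduce}, $(w,L)$ is feasible after the reductions.

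\paragraph{Bag-filling.}
Every filler is worth less than $b$, and hence less than $10-a=f-3$ by Lemma~\ref{lem:pair}. So $v(B_j)<7+f$ for every $j$. Since $v(g_j)\ge\sigma$, Lemma~\ref{lem:stair}(a) gives $v(g_j)-w(g_j)\ge\sigma-\varphi(\sigma)=\sigma-f$. Therefore
\[
w(B_j)<2f+7-\sigma .
\]
Finally, $\varphi(13-2\sigma)\ge7-\sigma$. Indeed, if $\sigma\ge4$, then $\varphi(13-2\sigma)\ge\varphi(3)=3\ge7-\sigma$. If $\sigma<4$, then $\varphi(13-2\sigma)\ge\varphi(\sigma+1)=f+1>4>7-\sigma$. Hence every bag has weight less than $L$, which contradicts~\eqref{eq:total}.
\end{proof}

\section{Putting the Pieces Together}\label{sec:together}

\maintheorem*

\begin{proof}
Suppose that an agent $i$ with $\tau_i\le\Psi_i$ is never served. By Lemmas~\ref{lem:some} and~\ref{lem:none} she is not green, and by Lemma~\ref{lem:redagent} she is not red. This is a contradiction; Table~\ref{tab:cases} lists the weights used. For the second statement, order the instance as in Section~\ref{sec:prelim} and take $\tau_i=\Psi_i$ for all $i$.
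\end{proof}

\begin{table}[ht]
\centering
\begin{tabular}{llll}
\toprule
\textbf{Agent} & \textbf{Condition} & \textbf{Weight} & \textbf{Lemma}\\
\midrule
green & no critical bag & $v$ or $\varphi_{10/3,\,3}\star v$ & \ref{lem:some}\\
green & some critical bag & $\varphi_{6,1}\star v$ or $\varphi_{4,1}\star v$ & \ref{lem:none}\\
red & --- & $v$ or a capped staircase & \ref{lem:redagent}\\
\bottomrule
\end{tabular}
\caption{The cases in the proof of Theorem~\ref{thm:main}.}\label{tab:cases}
\end{table}

Algorithm~\ref{alg:main} runs in polynomial time once the targets are given. An agent's guarantee does not depend on the targets of the others, so we can avoid computing maximin shares by lowering the targets of unserved agents. This device is known; see, for example,~\cite{BK20,HZ25}.

\begin{theorem}
For rational valuations and $0<\varepsilon<1$, a $(\frac{10}{13}-\varepsilon)$-$\MMS$ allocation can be computed in time polynomial in the input size and $1/\varepsilon$.
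\end{theorem}

\begin{proof}
We may assume that the values are integers and that $1/\varepsilon$ is an integer. If agent $i$ values fewer than $n$ goods positively, then $\Psi_i=0$, and we set $\tau_i=0$. Otherwise $\Psi_i\ge1$, and we start with $\tau_i=v_i(M)$. Run Algorithm~\ref{alg:main}. If some agent is unserved, multiply her target by $1-\varepsilon$ and run it again from the beginning.

By Theorem~\ref{thm:main}, a target is lowered only when it exceeds $\Psi_i$. So $\tau_i\ge(1-\varepsilon)\Psi_i$ throughout, and a positive target $\tau_i$ is lowered at most $1+\varepsilon^{-1}\ln v_i(M)$ times. In the last run, every agent $i$ receives value at least $\frac{10}{13}(1-\varepsilon)\Psi_i\ge(\frac{10}{13}-\varepsilon)\Psi_i$.
\end{proof}

\begin{thebibliography}{LLTWZ26}

\bibitem[AG24]{AG24}
H.~Akrami and J.~Garg.
Breaking the $3/4$ barrier for approximate maximin share.
In \emph{SODA}, 2024.

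\bibitem[AGST23]{AGST23}
H.~Akrami, J.~Garg, E.~Sharma, and S.~Taki.
Simplification and improvement of MMS approximation.
In \emph{IJCAI}, pages 2485--2493, 2023.

\bibitem[BK20]{BK20}
S.~Barman and S.~K. Krishnamurthy.
Approximation algorithms for maximin fair division.
\emph{ACM Transactions on Economics and Computation}, 8(1), 2020.

\bibitem[BL16]{BL16}
S.~Bouveret and M.~Lema\^{\i}tre.
Characterizing conflicts in fair division of indivisible goods using a scale of criteria.
\emph{Autonomous Agents and Multi-Agent Systems}, 30(2), 2016.

\bibitem[Bud11]{Bud11}
E.~Budish.
The combinatorial assignment problem: Approximate competitive equilibrium from equal incomes.
\emph{Journal of Political Economy}, 119(6), 2011.

\bibitem[CAV10]{CAV10}
F.~Clautiaux, C.~Alves, and J.~Val\'erio de Carvalho.
A survey of dual-feasible and superadditive functions.
\emph{Annals of Operations Research}, 179:317--342, 2010.

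\bibitem[EG26]{EG26}
T.~Ezra and T.~Garbuz.
Improved impossibility bounds for maximin share allocations.
arXiv:2609.15085, 2026.

\bibitem[FG26]{FG26}
U.~Feige and V.~Grinberg.
Approximate MMS allocations for large number of agents.
arXiv:2611.33051, 2026.

\bibitem[FST21]{FST21}
U.~Feige, A.~Sapir, and L.~Tauber.
A tight negative example for MMS fair allocations.
In \emph{WINE}, pages 355--372, 2021.

\bibitem[GHSSY18]{GHSSY18}
M.~Ghodsi, M.~Hajiaghayi, M.~Seddighin, S.~Seddighin, and H.~Yami.
Fair allocation of indivisible goods: Improvements and generalizations.
In \emph{EC}, pages 539--556, 2018.

\bibitem[GT21]{GT21}
J.~Garg and S.~Taki.
An improved approximation algorithm for maximin shares.
\emph{Artificial Intelligence}, 300, 2021.

\bibitem[HKSS26]{HKSS26}
E.~Heidari, A.~Kaviani, M.~Seddighin, and A.~Shahrezaei.
Improved maximin share guarantee for additive valuations.
In \emph{SODA}, 2026. arXiv:2510.10423.

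\bibitem[HZ25]{HZ25}
X.~Huang and S.~Zhou.
A strongly polynomial-time $7/9$-approximation algorithm for maximin share allocations.
arXiv:2511.13056. First posted in 2025 as ``An FPTAS for $7/9$-approximation to maximin share allocations''.

\bibitem[JDUGG74]{JDUGG74}
D.~S. Johnson, A.~Demers, J.~D. Ullman, M.~R. Garey, and R.~L. Graham.
Worst-case performance bounds for simple one-dimensional packing algorithms.
\emph{SIAM Journal on Computing}, 3(4), 1974.

\bibitem[KPW18]{KPW18}
D.~Kurokawa, A.~D. Procaccia, and J.~Wang.
Fair enough: Guaranteeing approximate maximin shares.
\emph{Journal of the ACM}, 65(2), 2018.

\bibitem[LLTWZ26]{LLTWZ26}
Z.~Lin, S.~Liu, B.~Tao, X.~Wu, and Y.~Zhang.
$(1-\varepsilon)$-MMS allocations.
arXiv:2611.33052, 2026.

\bibitem[NW90]{NW90}
G.~L. Nemhauser and L.~A. Wolsey.
A recursive procedure to generate all cuts for 0--1 mixed integer programs.
\emph{Mathematical Programming}, 46, 1990.

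\bibitem[Qin26]{Qin26}
Q.~Qin.
Tight maximin share guarantees of EFX and PMMS.
arXiv:2608.30267, 2026.

\end{thebibliography}

\end{document}
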